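\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\M}{{\mathcal M}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{The stabilized Fibonacci staircase via closed spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cristofaro-Gardiner and Hind proved that the Fibonacci staircase of McDuff and Schlenk is unchanged when the ellipsoid and the ball are both multiplied by a Euclidean factor. We give a short proof on the pattern of Gromov's nonsqueezing theorem. It uses only closed holomorphic spheres, and needs neither embedded contact homology nor symplectic field theory.
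\end{abstract}

\section{Introduction.}

Obstructions to symplectic embeddings in dimension four need not survive taking a product with $\C$. This paper is about an infinite family of obstructions that do. Give $\C^N$ its standard symplectic form, and write
\[ E(\alpha_1,\dots,\alpha_N)=\Big\{\sum_j \frac{\pi|z_j|^2}{\alpha_j}\le 1\Big\},\qquad B^4(R)=E(R,R).\]
Fix $N\ge3$. With $\hookrightarrow$ standing for a symplectic embedding, put, for $x\ge1$,
\begin{align*}
c_B(x)&=\inf\{R \mid E(1,x)\hookrightarrow B^4(R)\},\\
f(x)&=\inf\{R\mid E(1,x)\times\C^{N-2}\hookrightarrow B^4(R)\times\C^{N-2}\}.
\end{align*}
Product embeddings show that $f\le c_B$. McDuff and Schlenk \cite{ms} computed $c_B$ and found an infinite staircase on $[1,\tau^4]$, where $\tau=(1+\sqrt5)/2$. Beyond $\tau^4$, Hind's folding construction \cite{hind} leads to $f<c_B$. Our aim is a simple proof of the following.

\begin{theorem}[Cristofaro-Gardiner--Hind \cite{cgh}]\label{main}
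The functions $f$ and $c_B$ agree on $[1,\tau^4]$.
\end{theorem}

The original proof finds punctured curves in a four-dimensional cobordism using embedded contact homology. It then follows Hind and Kerman \cite{hk} in controlling their degenerations to holomorphic buildings in higher dimensions.

The most economical earlier proof that we know is due to McDuff and Siegel \cite{mcsi1,mcsi2}; see also \cite{siegel}. It belongs to a general theory, with which they went on to compute $f$ everywhere \cite{mcsi3}. They construct one invariant counting punctured planes outside an ellipsoid, and show that it obstructs stabilized embeddings. They construct a second invariant counting closed spheres with a cusp, prove that the two are equal, and show that the second is positive when a suitable cuspidal curve exists \cite[Theorems A, B, D, E]{mcsi1}. This is applied to the plane curves of Kashiwara and Orevkov \cite{kashiwara,orevkov}.

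We keep their closed spheres, but obtain the obstruction from them directly by an area estimate. This removes the punctured curves altogether, along with Reeb orbit indices, holomorphic buildings and the comparison of two invariants. No orientations are needed, and the plane curves come from a two-line recursion.

\vspace{3mm}
{\bf Sketch of methods.}
\vspace{3mm}

Define the odd-index Fibonacci numbers by $g_0=g_1=1$ and $g_{n+2}=3g_{n+1}-g_n$, and set $a_n=(g_{n+1}/g_n)^2$ and $b_n=g_{n+2}/g_n$. The sequence $1=a_0<b_0<a_1<b_1<\cdots$ tends to $\tau^4$.

\begin{theorem}[McDuff--Schlenk {\cite[Theorem 1.1.2]{ms}}]\label{stairs}
For $n\ge0$, we have $c_B(x)=xg_n/g_{n+1}$ on $[a_n,b_n]$ and $c_B(x)=g_{n+2}/g_{n+1}$ on $[b_n,a_{n+1}]$.
\end{theorem}

From now on we fix $n\ge0$ and write $(q,d,p)=(g_n,g_{n+1},g_{n+2})$. The recursion preserves $3g_ng_{n+1}-g_n^2-g_{n+1}^2=1$, so
\begin{equation}\label{fib}
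p+q=3d,\qquad pq=d^2+1.
\end{equation}
We will prove the following obstruction, which involves only a compact ellipsoid.

\begin{theorem}\label{corner}
If $E(q,p,pq,\dots,pq)\hookrightarrow B^4(R)\times\C^{N-2}$, then $R\ge pq/d$.
\end{theorem}

The reduction to this statement is the usual one \cite{ms,cgh}.

\begin{lemma}\label{reduce}
Theorem \ref{corner}, for all $n$, implies Theorem \ref{main}.
\end{lemma}

\begin{proof}
Since $E(q,p)\times\C^{N-2}$ contains $E(q,p,pq,\dots,pq)$, rescaling by $1/q$ gives $f(b_n)\ge p/d=c_B(b_n)$. Both $f$ and $c_B$ are nondecreasing. Both $f(x)/x$ and $c_B(x)/x$ are nonincreasing, because $E(1,\lambda x)\subset E(\lambda,\lambda x)$ for $\lambda\ge1$. By Theorem \ref{stairs}, the first property gives $f\ge c_B$ on $[b_n,a_{n+1}]$ and the second gives $f\ge c_B$ on $[a_n,b_n]$. Together they also make both functions continuous, which takes care of $x=\tau^4$.
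\end{proof}

To prove Theorem \ref{corner}, we compactify the target to $\CP^2\times T$, with $T$ a torus. A holomorphic sphere through a fixed point, whose first two coordinates vanish there to orders $k$ and $l$, is given the weight $w=\min(qk,pl)$. The proof turns on the inequality
\[ w\le de,\]
where $e$ is the degree of the sphere. We establish it for three different reasons.
\begin{itemize}
\item For the standard complex structure it follows from B\'ezout's theorem when $e\le d$, with exactly one exception, of degree $d$ and weight $d^2+1$.
\item For a structure adapted to a forbidden embedding it follows from the area estimate when $e\le d$, with no exception.
\item Along a generic path between the two it follows from a dimension count when $e<d$.
\end{itemize}
The exceptional sphere cannot break along the path, since its pieces would have total weight at most $d^2$. So it persists to the end, which is a contradiction.

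Apart from Theorem \ref{stairs}, we use only classical complex analysis and the basic theory of holomorphic spheres in closed manifolds \cite{mcsa}. Several ideas are borrowed, although we prove what we need. The overall plan is Gromov's \cite{gromov}. The tangency constraint is that of McDuff and Siegel, and inequality \eqref{semi} below is a case of their ``hidden constraint'' \cite[Proposition C]{mcsi1}. Both build on work of Cieliebak and Mohnke \cite{cm}, as does our transversality argument. Producing the plane curves by an automorphism of the complement of a nodal cubic is Orevkov's idea \cite{orevkov}; see also \cite{mcsi2,kollar}. Our formula for the automorphism is a substitution going back to Mordell \cite{mordell}, now familiar as a cluster mutation. The area estimate is Lelong's argument, applied to a partial Legendre transform in the sense of Kiselman \cite{kiselman}. For related uses of weighted plurisubharmonic functions and weighted blow-ups in the study of ellipsoids in K\"ahler manifolds, see \cite{lw,evans}.

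\vspace{3mm}
{\bf Outline of the paper.}
\vspace{3mm}

Section \ref{sec2} constructs the plane curve. Section \ref{sec3} proves the three cases of the weight inequality. Section \ref{sec4} deduces compactness, and section \ref{sec5} finishes the proof.

\section{A curve in four dimensions.}\label{sec2}

Let $G=XYZ-X^3-Y^3$. The cubic $\{G=0\}\subset\CP^2$ has a node at $[0:0:1]$. Factoring its equation into the two branches gives holomorphic coordinates $\chi_1,\chi_2$ centered at the node, with
\[ \chi_1\chi_2=G/Z^3,\qquad \chi_1=X/Z+\cdots,\qquad \chi_2=Y/Z+\cdots,\]
where the dots are terms of order at least two in $X/Z$ and $Y/Z$. We write $\CP^1=\C\cup\{\infty\}$.

\begin{proposition}\label{curve}
There is a holomorphic map $u:\CP^1\to\CP^2$ of degree $d$ which is birational onto its image, is an immersion on $\C$, sends $\infty$ and no other point to the node, and satisfies
\[ \ord_\infty(\chi_1\circ u)=p,\qquad \ord_\infty(\chi_2\circ u)=q.\]
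\end{proposition}

\begin{proof}
{\em Step 1. An automorphism.} The surface $S=\{G=1\}\subset\C^3$ is an unramified triple cover of the complement of the cubic. Put
\[ X'=YZ-X^2,\qquad Z'=ZX'-XY^2.\]
On $S$ we have
\begin{equation}\label{exchange}
XX'=Y^3+1,\qquad YZ'=(X'+X^2)X'-XY^3=X'^2+X.
\end{equation}
Hence $X'YZ'=X'^3+Y^3+1$, so $(X,Y,Z)\mapsto(X',Y,Z')$ maps $S$ to itself. By the second identity the square of this map preserves $X$ and $Y$. These determine $Z$ on the dense subset $XY\ne0$ of $S$, so the map is an involution. Therefore $\Theta(X,Y,Z)=(Y,X',Z')$ is a polynomial automorphism of $S$.

{\em Step 2. The image of a line.} The line $\zeta\mapsto(0,-1,\zeta)$ lies in $S$. Define polynomials in $\zeta$ by $(X_m,Y_m,Z_m)=\Theta^m(0,-1,\zeta)$. Then
\[ (X_1,Y_1,Z_1)=(-1,-\zeta,-\zeta^2),\qquad X_{m+1}=Y_m,\qquad X_mY_{m+1}=Y_m^3+1.\]
The differences $h_m=g_{m+1}-g_m=0,1,3,8,\dots$ satisfy $h_{m+1}=3h_m-h_{m-1}$. By induction, $\deg X_m=h_{m-1}$ and $\deg Y_m=h_m$ for $m\ge1$. The equation of $S$ then gives $\deg Z_m=2h_m-h_{m-1}=g_{m+1}$. Thus
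\[ \deg X_n<\deg Y_n=d-q,\qquad \deg Z_n=d,\]
and this also holds for $n=0$.

{\em Step 3. The point at infinity.} Let $u=[X_n:Y_n:Z_n]$. On $\C$ this is an immersion into the complement of the cubic, by Step 1. It has degree $d$ and sends $\infty$ to the node. At $\infty$, the function $Y_n/Z_n$ vanishes to order $q$ and $X_n/Z_n$ to higher order, so $\chi_2\circ u$ has order $q$. The product $(\chi_1\chi_2)\circ u=Z_n^{-3}$ has order $3d$, so $\chi_1\circ u$ has order $3d-q=p$.

Finally, the degree of $u$ over its image divides $d$. It also divides $q$, since $\infty$ is the only preimage of the node. By \eqref{fib} it equals $1$.
\end{proof}

\section{Holomorphic spheres in the product.}\label{sec3}

Let $T$ be the quotient of $\C^{N-2}$ by a lattice, and let $M=\CP^2\times T$. Give $M$ the product symplectic form $\omega$, where the Fubini--Study form is scaled so that lines have area $\rho$. Let $J_0$ be the standard complex structure and $o=([0:0:1],0)$. Adjoining the linear coordinates of $T$ to $\chi_1,\chi_2$ gives a holomorphic chart $\chi=(\chi_1,\dots,\chi_N)$ centered at $o$. We multiply $\chi_1$ and $\chi_2$ by a constant so that $d\chi_o$ is symplectic; this changes no vanishing orders.

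An almost-complex structure $J$ on $M$ is {\em admissible} if it is $\omega$-tame and equals $J_0$ near $o$. A {\em $J$-sphere} is a nonconstant $J$-holomorphic map $v:\CP^1\to M$. Since $\pi_2(T)=0$, it represents $e$ times the class of a line for some $e\ge1$, its {\em degree}. Its area is $e\rho$ and its Chern number is $3e$.

If $J$ is admissible and $v(y)=o$, define the {\em weight}
\[ w(v,y)=\min\big(q\ord_y(\chi_1\circ v),\ p\ord_y(\chi_2\circ v)\big),\]
where the zero function has order $\infty$. We call the pointed sphere $(v,y)$ {\em excessive} if $w(v,y)>de$. By \eqref{fib}, a sphere of degree $d$ is excessive exactly when the two orders are at least $p$ and $q$ respectively.

Every $J$-sphere has the form $v'\circ\sigma$, where $v'$ is simple (that is, somewhere injective) and $\sigma$ is a rational map \cite[Chapter 2]{mcsa}. Since $w(v'\circ\sigma,y)\le\deg\sigma\cdot w(v',\sigma(y))$, {\em the simple sphere underlying an excessive sphere is excessive}.

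\subsection{The standard structure.}

Let $u_0=(u,0)$, with $u$ as in Proposition \ref{curve}. Let $\mathcal E$ be the sheaf of holomorphic sections of $u_0^*TM$ whose components in the chart $\chi$ vanish at $\infty$ to orders at least $p,q,1,\dots,1$.

\begin{lemma}\label{start}
Up to reparametrization, $(u_0,\infty)$ is the only excessive $J_0$-sphere of degree at most $d$. It is regular, in the sense that $H^1(\mathcal E)=0$.
\end{lemma}

\begin{proof}
A $J_0$-sphere $v$ through $o$ lies in $\CP^2\times\{0\}$. The image $C$ of $u$ is a curve of degree $d$ with a single branch at the node. This branch can be parametrized as $\chi_2=s^q$, $\chi_1=\gamma(s)=O(s^p)$, so its local equation is
\[ \prod_{\epsilon^q=1}\big(\chi_1-\gamma(\epsilon\chi_2^{1/q})\big)=0.\]
Along $v$, each of the $q$ factors vanishes at $y$ to order at least $w(v,y)/q$. By B\'ezout's theorem, either $w(v,y)\le de$ or $v$ maps into $C$. In the second case $v$ factors through $u_0$, and $e\le d$ makes it a reparametrization. This proves the first claim.

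The sheaf $\mathcal E$ has rank $N$ and degree $3d-p-q-(N-2)=2-N$, so $h^0(\mathcal E)-h^1(\mathcal E)=2$ by Riemann--Roch. It suffices to show that $h^0(\mathcal E)\le2$. Let $\xi$ be a global section. Its component along $T$ is constant and vanishes at $\infty$, so $\xi$ is a section of $u^*T\CP^2$. Now $\xi\wedge du$ is a section of a line bundle of degree $3d-2$, and it vanishes at $\infty$ to order at least $p+q-1=3d-1$. So it is zero, and $\xi=du(V)$ for a meromorphic vector field $V$ on $\CP^1$. As $u$ is an immersion on $\C$, the field $V$ has no poles there. Comparing $\chi_2$-components shows that $V$ vanishes at $\infty$. Such fields form a space of dimension $2$.
\end{proof}

\subsection{A structure adapted to the ellipsoid.}

The next lemma is a weighted form of the monotonicity inequality for a ball.

\begin{lemma}\label{area}
Let $\phi$ be a symplectic embedding into $M$ of an open neighborhood of $E=E(\alpha_1,\dots,\alpha_N)$, and let $J$ be an $\omega$-tame structure equal to $\phi_*i$ on the image of $\phi$. Let $v$ be a $J$-sphere with $v(y)=\phi(0)$, and write $\phi^{-1}\circ v=(v_1,\dots,v_N)$. Then
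\[ \int v^*\omega\ \ge\ \mu:=\min_j\ \alpha_j\ord_y v_j.\]
\end{lemma}

\begin{proof}
The set $v^{-1}(\phi(0))$ is finite, so $\mu<\infty$. On $\C^N$, define
\[ P(z)=\inf_{r\ge0}\Big(\sum_j\pi|z_j|^2e^{r/\alpha_j}-r\Big).\]
This function has three properties.

(i) {\em It is plurisubharmonic.} The expression in brackets is jointly convex in $r$ and the variables $\log|z_j|^2$, and increasing in the latter. So $P$ is a convex nondecreasing function of the $\log|z_j|^2$. (To include the coordinate hyperplanes, replace $|z_j|^2$ by $|z_j|^2+\epsilon$ and take the decreasing limit.)

(ii) {\em It equals $\pi|z|^2$ outside $E$.} Indeed, the derivative of the bracket at $r=0$ is $\sum\pi|z_j|^2/\alpha_j-1$, which is positive there.

(iii) {\em If $s$ is a coordinate centered at $y$, then $P(v_1,\dots,v_N)\le\mu\log|s|^2+O(1)$.} To see this, take $r=-\mu\log|s|^2$. Each term $|v_j|^2|s|^{-2\mu/\alpha_j}$ is then bounded.

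Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, so that $dd^c(\pi|z|^2)$ is the standard symplectic form and $dd^c\log|s|^2$ is the unit mass at $y$. Let $\theta$ be the function $(P-\pi|z|^2)\circ\phi^{-1}\circ v$, extended by zero to all of $\CP^1$. By (i) and (ii), $v^*\omega+dd^c\theta$ is a nonnegative measure. It equals $dd^c(P\circ\phi^{-1}\circ v)$ over the image of $\phi$, and $v^*\omega$ over the complement of $\phi(E)$. Its total mass is $\int v^*\omega$, and by (iii) it has an atom of mass at least $\mu$ at $y$.
\end{proof}

\begin{lemma}\label{finish}
Suppose that $\rho<pq/d$ and that a neighborhood of $E(q,p,pq,\dots,pq)$ embeds symplectically in $M$. Then there is an admissible $J_1$ with no excessive spheres of degree at most $d$.
\end{lemma}

\begin{proof}
Call the embedding $\phi$. Hamiltonian diffeomorphisms act transitively on symplectic frames, so we may assume that $\phi(0)=o$ and $d(\chi\circ\phi)_0$ is the identity. After shrinking the neighborhood, choose $J$ as in Lemma \ref{area}.

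The germ $\chi^{-1}\circ\phi^{-1}$ at $o$ differs from the identity by terms of second order. Cutting these off at a small radius gives a diffeomorphism $\psi$ of $M$, as $C^1$-close to the identity as we like, with $\psi\circ\phi=\chi^{-1}$ near $0$. Then $J_1=\psi_*J$ is tame and equals $J_0$ near $o$.

Suppose that $(v,y)$ is an excessive $J_1$-sphere of degree $e\le d$. Both $w(v,y)$ and $pq=d^2+1$ are at least $de+1$. Apply Lemma \ref{area} to the $J$-sphere $\psi^{-1}\circ v$, whose coordinates near $y$ are the $\chi_j\circ v$. We get
\[ de+1\ \le\ \min\big(w(v,y),pq\big)\ \le\ e\rho\ <\ e\,\frac{d^2+1}{d}\ \le\ de+1,\]
which is absurd.
\end{proof}

\subsection{A generic path.}

Let $J_1$ be admissible, and let $U$ be a small open ball about $o$ in the chart $\chi$, with $J_1=J_0$ on $\overline U$. The space of tame structures equal to $J_0$ on $\overline U$ is contractible. We consider smooth paths $\{J_t\}_{t\in[0,1]}$ in this space from $J_0$ to $J_1$.

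For $e,k,l\ge1$, let $\M_e^{k,l}$ be the space of pairs $(t,v)$, where $0<t<1$ and $v$ is a simple $J_t$-sphere of degree $e$ with
\[ v(\infty)=o,\qquad \ord_\infty(\chi_1\circ v)\ge k,\qquad \ord_\infty(\chi_2\circ v)\ge l.\]
Here $v$ is taken up to reparametrizations fixing $\infty$.

\begin{lemma}\label{generic}
The path can be chosen so that
\begin{enumerate}
\item[(a)] each $\M_e^{k,l}$ is a manifold of dimension $1+2(3e-k-l)$, and is empty if this is negative;
\item[(b)] for $0<t<1$, there is no excessive $J_t$-sphere of degree less than $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Pairs $(t,v)$ with $v$ simple and parametrized have expected dimension $1+2N+6e$. The constraint imposes $k+l+N-2$ complex conditions, and the reparametrization group has real dimension $4$. This gives the stated number.

By the usual Sard--Smale argument \cite[Chapter 3]{mcsa}, it suffices to check the following for a simple $J_t$-sphere $v$ with $v(\infty)=o$, and any $m\ge1$. Let $D$ be the linearized Cauchy--Riemann operator at $v$, which is the ordinary $\bar\partial$ near $\infty$. Let $K$ range over the infinitesimal variations of $J_t$ supported outside $\overline U$, and put
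\[ L(\xi,K)=D\xi+\tfrac12K\circ dv\circ j.\]
Then {\em $L$ is onto, and every holomorphic $(m-1)$-jet at $\infty$ is attained by some $\xi$ with $(\xi,K)\in\ker L$.}

For any $m\ge0$, the operator $D$ induces a Cauchy--Riemann operator on the bundle $v^*TM\otimes\mathcal O(-m\infty)$. Let $L_m$ be the corresponding version of $L$, on sections of class $W^{1,4}$. Its image is closed and of finite codimension. An element $\eta$ of the annihilator of the image solves the adjoint equation. As in \cite[Proposition 3.2.1]{mcsa}, varying $K$ shows that $\eta$ vanishes at every injective point of $v$ that is mapped outside $\overline U$. These points form a nonempty open set, because $v$ is simple and no sphere lies in $\overline U$. By unique continuation $\eta=0$. So every $L_m$ is onto, including $L_0=L$.

Now extend a given $(m-1)$-jet to a smooth section $\xi_0$ that is holomorphic near $\infty$. Since $D\xi_0$ vanishes near $\infty$, we can solve $L_m(\xi_1,K)=-D\xi_0$. Then $(\xi_0+\xi_1,K)\in\ker L$ has the given jet.

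(b) If there is such a sphere, there is a simple one, of some degree $e<d$. It lies in $\M_e^{k,l}$ for $k=\lceil(de+1)/q\rceil$ and $l=\lceil(de+1)/p\rceil$. But by \eqref{fib},
\[ k+l\ \ge\ (de+1)\frac{p+q}{pq}\ =\ 3\,\frac{d^2e+d}{d^2+1}\ >\ 3e,\]
so this space is empty by (a).
\end{proof}

\section{Compactness.}\label{sec4}

Take a path $\{J_t\}$ as in the previous section. Let $\M$ be the space of pairs $(t,v)$, where $t\in[0,1]$ and $(v,\infty)$ is an excessive $J_t$-sphere of degree $d$, up to reparametrizations fixing $\infty$.

\begin{proposition}\label{compact}
If no $J_t$, $0\le t\le1$, has an excessive sphere of degree less than $d$, then $\M$ is compact.
\end{proposition}

\begin{proof}
Let $(t_\nu,u_\nu)$ be a sequence in $\M$, and regard $\infty$ as a marked point. By Gromov compactness \cite[Theorem 5.3.1]{mcsa}, a subsequence converges to a stable $J_t$-holomorphic map for some $t$. This is a tree of spheres of total degree $d$ with one marked point, which is sent to $o$. Each constant component has at least three nodal or marked points.

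{\em Step 1. Weight is not lost in the limit.} If the marked point lies on a nonconstant component, call this pointed sphere $(v_1,y_1)$ and put $r=1$. Otherwise, let $\Gamma$ be the maximal connected union of constant components containing the marked point. Let $v_1,\dots,v_r$ be the nonconstant components meeting $\Gamma$, and $y_1,\dots,y_r$ the points where they meet it. Each meets it only once, since the domain is a tree. We claim that
\begin{equation}\label{semi}
\sum_{i=1}^r w(v_i,y_i)\ \ge\ pq.
\end{equation}

We may assume that all these weights are finite. For all but finitely many $c\in\C$, the function $h=\chi_1^q+c\chi_2^p$ satisfies $\ord_{y_i}(h\circ v_i)=w(v_i,y_i)$ for every $i$. Fix such a $c$. Choose a small closed disc about each $y_i$ which contains no other nodal point, is mapped into $U$, and contains no other zero of $h\circ v_i$.

For large $\nu$, Gromov convergence identifies the boundaries of these discs with circles in the domain of $u_\nu$, on which $u_\nu$ is uniformly close to the $v_i$. The circles bound a region $\Sigma_\nu$, corresponding to the union of the discs and $\Gamma$, which contains $\infty$ and is mapped into $U$. So $h\circ u_\nu$ is holomorphic on $\Sigma_\nu$, and by the argument principle it has exactly $\sum_i w(v_i,y_i)$ zeros there. Its zero at $\infty$ alone has order at least $pq$. This proves \eqref{semi}.

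{\em Step 2. There is no breaking.} Let $e_i$ be the degree of $v_i$. If every $e_i$ were less than $d$, then \eqref{semi} and the hypothesis would give
\[ d^2+1\ \le\ \sum_i w(v_i,y_i)\ \le\ d\sum_i e_i\ \le\ d^2.\]
So $r=1$, and $v_1$ has degree $d$ and is the only nonconstant component. There are no constant components either. Indeed, a tree with more than one vertex has at least two leaves, and a constant leaf would have at most two nodal or marked points. Hence, after reparametrization, the $u_\nu$ converge smoothly to $v_1$ with $y_1=\infty$, and $(t,v_1)\in\M$ by \eqref{semi}.
\end{proof}

\section{Proof of Theorem \ref{main}.}\label{sec5}

By Lemma \ref{reduce}, we only have to prove Theorem \ref{corner}. Suppose that $E=E(q,p,pq,\dots,pq)$ embeds in $B^4(R)\times\C^{N-2}$ with $R<pq/d$. Choose $\lambda>1$ and $\rho$ with $\lambda R<\rho<pq/d$. After rescaling, a compact neighborhood of $E$ embeds in $B^4(\lambda R)\times\C^{N-2}$. The ball embeds in $\CP^2$ with lines of area $\rho$, and a bounded subset of $\C^{N-2}$ embeds in a large torus $T$. So this neighborhood embeds in $M=\CP^2\times T$.

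Take $J_1$ from Lemma \ref{finish} and a path $\{J_t\}$ from Lemma \ref{generic}. By Lemmas \ref{start}, \ref{finish} and \ref{generic}(b), no $J_t$ has an excessive sphere of degree less than $d$. Hence $\M$ is compact by Proposition \ref{compact}, and all its spheres are simple.

Over $0<t<1$, the space $\M$ is therefore $\M_d^{p,q}$, which is a manifold of dimension one. Over $t=1$ it is empty. Over $t=0$ it is the single point $u_0$. The vanishing of $H^1(\mathcal E)$ says that the linearized operator at $u_0$ is onto and that the constraint at $\infty$ is cut out transversally. By the implicit function theorem, $\M$ is a half-open arc near $u_0$.

Thus $\M$ is a compact one-manifold with exactly one boundary point, which is impossible. This proves Theorem \ref{corner}, and with it Theorem \ref{main}. \qed

\end{document}
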